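\documentclass{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\BE}{\mathrm{BE}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\bigO}{\mathrm{O}}
\DeclareMathOperator*{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Exponential singularities in topological recursion]{Exponential singularities in topological recursion: loop equations, limits and Bernoulli numbers}
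\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bouchard, Kramer and Weller defined topological recursion on transalgebraic spectral curves, where $x$ has exponential singularities, as a limit of recursions of unbounded order. The contribution of these singularities was known only in special cases. We determine it in all genera and for every admissible curve: it is the Lagrange inverse of a Bernoulli-number deformation of $\log x$. We also prove that the Bouchard--Eynard recursion commutes with limits in which the number and the order of the ramification points are unbounded, provided that these points stay in discs where $d(xy)$ does not vanish. Under a mild condition on the finite ramification points, we deduce a recursion without limits, a closed formula in terms of ordinary correlators, and KP integrability for rational curves.
\end{abstract}

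\maketitle

\section{Introduction}

The recursion of Eynard and Orantin~\cite{EO07} attaches to a spectral curve $(\Sigma,x,y,B)$ a family of symmetric differentials $\omega_{g,n}$, called correlators, by taking residues at the simple ramification points of $x$. Bouchard and Eynard~\cite{BE13} extended it to ramification points of any finite order $r$. Their formula is a sum over subsets of the $r$ sheets that meet at such a point, and it has no direct meaning when $r$ is infinite.

Infinite ramification does occur in enumerative geometry. A \emph{transalgebraic spectral curve}~\cite{BKW24} consists of a compact Riemann surface $\Sigma$, a fundamental bidifferential $B$, and functions
\begin{equation}\label{eq:trans}
 x=M_0\,e^{M_1},\qquad y=\frac wx,\qquad \omega_{0,1}=y\,dx=w\,\frac{dx}{x},
\end{equation}
where $M_0$, $M_1$ and $w$ are meromorphic on $\Sigma$. The poles of $M_1$ are the \emph{exponential singularities}. For an admissible curve they are required to be poles of $w$. The basic example is $x=ze^{-z^r}$, $w=z$. If its singularity at infinity is ignored, the recursion computes Hurwitz numbers with completed cycles~\cite{DKPS23}. If it is taken into account, the recursion computes the Atlantes Hurwitz numbers of~\cite{ALS16}, as Bouchard, Kramer and Weller proved in~\cite{BKW24}.

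To take the singularities into account, they approximate $x$ by meromorphic functions such as
\begin{equation}\label{eq:xN}
 x_N=M_0\Bigl(1+\frac{M_1}{N}\Bigr)^N,
\end{equation}
and define $\omega_{g,n}$ as the limit of the Bouchard--Eynard correlators of $(\Sigma,x_N,w/x_N,B)$. They show that the limit exists and that only finitely many correlators have poles at the exponential singularities. They give a formula for these poles only in special cases. In general one has had to run a recursion of order $N$ and then let $N\to\infty$, and the evaluation of this limit has remained open.

Later work does not cover this problem. For the Atlantes curve, explicit formulas follow from the $x$--$y$ swap with shifted dual differentials~\cite{ABDKS24}; they rely on $w$ being a global coordinate. The limit theorems of~\cite{BBCKS25,ABDKS25b} concern analytic families of curves, in which the ramification stays bounded. Weller~\cite{Wel26} treats two classes of curves with infinitely many ramification points, again by means of specially constructed approximations.

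\subsection*{Exponential singularities}
Our main result evaluates the limit. Put $\xi=\log x$ and $\cS(v)=(e^{v/2}-e^{-v/2})/v$, and define
\begin{equation}\label{eq:eps}
 \varepsilon\coloneqq\Bigl(\frac1{\cS(\hbar\partial_w)}-1\Bigr)\xi=\sum_{g\ge1}\beta_g\hbar^{2g}\,\partial_w^{2g}\xi,
 \qquad
 \beta_g=\frac{(2^{1-2g}-1)B_{2g}}{(2g)!},
\end{equation}
where $B_{2g}$ is a Bernoulli number. Define meromorphic one-forms $\varphi_g$ on $\Sigma$ by
\begin{equation}\label{eq:phi}
 \sum_{g\ge1}\hbar^{2g}\varphi_g\coloneqq\sum_{k\ge1}\frac{(-1)^k}{k!}\Bigl(d\,\frac1{d\xi}\Bigr)^{k-1}\bigl(\varepsilon^k\,dw\bigr).
\end{equation}

\begin{introthm}[Contribution of an exponential singularity]\label{thm:A}
Let $a$ be an exponential singularity of an admissible transalgebraic spectral curve of any genus. For $2g-2+n>0$, the differential $\omega_{g,n}-\delta_{n,1}\varphi_g$ is holomorphic at $a$ in each variable. Equivalently, $\sum_{g\geq0}\hbar^{2g}\omega_{g,1}$ has the same principal part at $a$ as $\widehat w\,d\xi$, where $\widehat w=w+\bigO(\hbar^2)$ solves
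\begin{equation}\label{eq:what}
 (\xi+\varepsilon)(\widehat w)=\xi(w),
\end{equation}
and the stable correlators with $n\geq2$ have no pole at $a$.
\end{introthm}

In \eqref{eq:what}, $\xi$ and $\varepsilon$ are viewed locally as functions of $w$. The new content of the theorem is the value of the principal parts; bounds on their order are already in~\cite{BKW24}. To our knowledge, a Bernoulli-number expression of the shape of the term $k=1$ in \eqref{eq:phi} was first suggested in the work of Bouchard, Kramer and Weller. That term is the whole answer for $g=1$, but not for $g=2$; see Example~\ref{ex:low}.

\subsection*{Limits of unbounded degree}
Our second result shows that the particular form of \eqref{eq:xN} plays no role. We state it here when all residues are taken in $U$; the general version is Theorem~\ref{thm:limit}.

\begin{introthm}[Limits]\label{thm:B}
Let $U\subset\Sigma$ be a finite union of discs with disjoint closures, such that $dw$ has no zero in $\overline U$ and no pole on $\partial U$. Let $x_N$ be meromorphic near $\overline U$, with a zero or a pole at each pole of $w$ in $U$. Run the Bouchard--Eynard recursion at all other ramification points of $x_N$ in $U$. If $dx_N/x_N$ converges uniformly near $\partial U$ to a nowhere vanishing holomorphic form $\lambda$, then the correlators converge outside $U$, and their limits depend on the sequence only through $\lambda$.
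\end{introthm}

Nothing is assumed about the number, the orders or the positions of the ramification points inside $U$. The condition on the zeros of $dw$ cannot be dropped (Remark~\ref{rem:sharp}).

\subsection*{A recursion without limits}
We call a transalgebraic curve \emph{tame} if it satisfies the conditions of Definition~\ref{def:tame}. For instance, an admissible curve is tame if no finite ramification point is a pole of $w$. Let $\omega^\circ_{g,n}$ be the ordinary correlators, which ignore the set $E$ of exponential singularities. For a one-form $\eta$ holomorphic near $E$, put $\cI_h\eta=\sum_{a\in E}\Res_{z=a}\bigl(\int_a^z\eta\bigr)\varphi_h(z)$.

\begin{introthm}[Reduction to the ordinary recursion]\label{thm:C}
For a tame admissible transalgebraic curve,
\begin{equation}\label{eq:closed}
 \omega_{g,n}=\sum_{k\ge0}\frac1{k!}\sum_{\substack{h_1,\dots,h_k\ge1\\ h_1+\dots+h_k\le g}}
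 (\cI_{h_1}\otimes\dots\otimes\cI_{h_k})\,\omega^\circ_{g-h_1-\dots-h_k,\,n+k},
\end{equation}
where the operators act on the last $k$ variables.
\end{introthm}

We also extend the theory to exponential singularities at which $w$ is finite and $dw\neq0$, which are excluded in~\cite{BKW24} (Theorem~\ref{thm:rec}), and prove KP integrability for $\Sigma=\mathbb P^1$ (Corollary~\ref{cor:KP}). Exponential singularities at zeros of $dw$ are not treated.

\subsection*{Method}
We replace the $r$ loop equations at a point of order $r$ by a single condition that mentions neither $r$ nor the deck transformations, and then pass to the limit in that condition. It is a modification of the condition that defines the generalized topological recursion of Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin~\cite{ABDKS25b}, which grew out of their $x$--$y$ swap formula~\cite{ABDKS25a}. The idea of using such a condition to control limits is theirs. The Bouchard--Eynard recursion differs from the generalized one at the multiple zeros and poles of $x$, and our modification accounts for the difference. At critical points with $x\neq0,\infty$ the two recursions are known to agree when $dw$ is finite and non-zero~\cite[Section~5]{ABDKS25b}. For $x$--$y$ duality of the Bouchard--Eynard recursion itself, see the recent preprint~\cite{BE26}, which we do not use.

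\subsection*{Notation}
We write $[n]=\{1,\dots,n\}$, $z_I=(z_i)_{i\in I}$ and $\omega_n=\sum_{g\geq0}\hbar^{2g-2+n}\omega_{g,n}$. A correlator is \emph{stable} if $2g-2+n>0$. For a one-form $\eta$ we put $D_w\eta=d(\eta/dw)$. Statements about formal series are meant coefficient by coefficient.

\section{Loop equations}\label{sec:loop}

In this section $x$ is meromorphic. We construct differentials $\Omega_{g,n}$ from the Bouchard--Eynard correlators and prove that they are holomorphic away from the zeros of $dw$. Throughout the paper, $B$ is a symmetric bidifferential on $\Sigma^2$ whose only pole is a double pole on the diagonal with biresidue one, and $w$ is a non-constant meromorphic function on $\Sigma$.

\subsection{The Bouchard--Eynard recursion}
The recursion is local in $x$, so we only assume that $x$ is meromorphic and locally non-constant on an open subset of $\Sigma$. Put
\[
 \lambda=dx/x,\qquad \omega_{0,1}=w\lambda,\qquad \omega_{0,2}=B.
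\]
Near a point $a$, let $t=x-x(a)$ if $x(a)\ne\infty$ and $t=1/x$ otherwise. Write $t=\zeta^r$ for a local coordinate $\zeta$, and let $\mathfrak f(z)$ be the set of the $r$ points near $a$ with the same value of $t$ as $z$. If $r\geq2$, expand $\omega_{0,1}=\sum_k\tau_k\zeta^{k-1}d\zeta$ and let $s$ be the least $k$ with $\tau_k\ne0$ and $r\nmid k$. The ramification point $a$ has \emph{type} $(r,s)$. We call it \emph{admissible} if $1\le s\le r+1$ and $r\equiv\pm1 \pmod s$.

If $dw$ is finite and non-zero at $a$, the type is $(r,r+1)$ when $x(a)\in\C^*$ and $(r,1)$ when $x(a)\in\{0,\infty\}$. Both are admissible. We set $\theta=0$ when $x(a)\in\C^*$ and $\theta=1$ otherwise.

For a set $Z$ of $k$ points, define
\[
 \omega_{k;n}(Z;z_{[n]})=\sum_{\mathbf L\vdash Z}\ \sum_{\bigsqcup_{L\in\mathbf L}I_L=[n]}\ \prod_{L\in\mathbf L}\omega_{|L|+|I_L|}(L,z_{I_L}),
\]
where $\mathbf L$ runs over the set partitions of $Z$ and the $I_L$ may be empty. Let $\omega'_{g,k;n}$ be the coefficient of $\hbar^{2g-k+n}$ after deleting all terms that contain $\omega_{0,1}$. Given a finite set $A$ of admissible points, the recursion reads $\omega_{g,n+1}=\sum_{a\in A}\BE^a_{g,n+1}$, with
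\begin{equation}\label{eq:BE}
 \BE^a_{g,n+1}(z_0,z_{[n]})=-\Res_{z=a}\Bigl(\int_a^zB(z_0,\cdot)\Bigr)
 \sum_{\emptyset\ne Z\subseteq\mathfrak f(z)\setminus\{z\}}
 \frac{\omega'_{g,1+|Z|;n}(z,Z;z_{[n]})}{\prod_{z'\in Z}\bigl(\omega_{0,1}(z')-\omega_{0,1}(z)\bigr)}.
\end{equation}
The sign is the one dictated by the loop equations below. Reversing the sign of $\omega_{0,1}$ multiplies $\omega_{g,n}$ by $(-1)^n$. Adding a constant to $w$ does not change the stable correlators.

\begin{theorem}[{\cite[Section~5 and Appendix~C]{BBCCN24}}]\label{thm:BBCCN}
The stable correlators are symmetric. They are finite sums of products of the one-forms $\partial_\zeta^m\bigl(B(z_i,\zeta)/d\zeta\bigr)|_{\zeta=0}$ attached to the points of $A$. If $a\in A$ is a simple zero of $w$, then for all $i\in[r]$ and $n\geq0$,
\begin{equation}\label{eq:LE}
 \frac1{dt^i}\sum_{Z\subseteq\mathfrak f(z),\ |Z|=i}\omega_{i;n}(Z;z_{[n]})=\bigO\bigl(t^{-\theta(i-1)}\bigr)\qquad\text{as } z\to a.
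\end{equation}
\end{theorem}

At a simple zero of $w$ with $r=1$, the bound \eqref{eq:LE} holds trivially, because no correlator has a pole there.

\subsection{\texorpdfstring{The differentials $\Omega_{g,n}$}{The differentials Omega}}
The following construction applies to any system of symmetric differentials with $\omega_{0,1}=w\lambda$ and $\omega_{0,2}=B$, near a point where $\lambda$ and $dw$ are finite and non-zero and the stable differentials are holomorphic. Let $\xi$ be a local primitive of $\lambda$ and $x=e^\xi$. Let $z^\pm$ be the formal points with $\xi(z^\pm)=\xi(z)\pm u\hbar/2$, so that
\[
 \int_{z^-}^{z^+}\eta=u\hbar\,\cS(u\hbar\partial_\xi)\frac{\eta}{\lambda}(z).
\]
For $I\subseteq[n]$ put
\begin{equation}\label{eq:T}
 T_I=\sum_{k\ge1}\frac1{k!}\underbrace{\int_{z^-}^{z^+}\!\!\cdots\int_{z^-}^{z^+}}_{k}
 \Bigl(\omega_{k+|I|}(\,\cdot\,,z_I)-\delta_{k,2}\delta_{I,\emptyset}\frac{dx_1dx_2}{(x_1-x_2)^2}\Bigr)-\delta_{I,\emptyset}\,uw(z).
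\end{equation}
Each $T_I$ is divisible by $u\hbar$, and its coefficients in $\hbar$ are polynomials in $u$. Set
\begin{equation}\label{eq:V}
 \cV_n(u;z,z_{[n]})=\frac{\lambda(z)}{u\hbar\,\cS(u\hbar)}\Bigl(e^{T_\emptyset}\sum_{\mathbf I\vdash[n]}\prod_{I\in\mathbf I}T_I-\delta_{n,0}\Bigr)
 =\sum_{g\ge0}\hbar^{2g-1+n}\,\cV_{g,n}(u).
\end{equation}
The $\cV_{g,n}$ are polynomials in $u$. They do not change when a constant is added to $\xi$ or to $w$.

\begin{definition}\label{def:Omega}
For $2g-1+n>0$, let
\[
 \Omega_{g,n+1}\coloneqq\sum_{k\ge0}(-D_w)^k[u^k]\cV_{g,n},
 \qquad
 R_{g,n+1}\coloneqq-\sum_{k\ge1}(-D_w)^k[u^k]\cV_{g,n},
\]
where $D_w$ acts on the variable $z$.
\end{definition}

A correlator $\omega_{g',n'}$ integrated $k$ times enters \eqref{eq:T} with at least $2g'-2+n'+k$ powers of $\hbar$. Hence the only term of $\cV_{g,n}$ with $2g'-2+n'\ge2g-1+n$ is $\cV_{g,n}(0)=\omega_{g,n+1}$. It follows that
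\begin{equation}\label{eq:tri}
 \Omega_{g,n+1}=\omega_{g,n+1}-R_{g,n+1},
\end{equation}
where $R_{g,n+1}$ is exact in $z$ and involves only correlators with $2g'-2+n'<2g-1+n$. We call these the \emph{lower} correlators. In a local coordinate, $R_{g,n+1}$ is a universal polynomial in $1/\lambda$, $1/dw$ and the derivatives of $\lambda$, $w$ and the lower correlators, with $B$ regularized on the diagonal.

\begin{example}
Let $\widetilde B(z)$ be the restriction of $B-dx_1dx_2/(x_1-x_2)^2$ to the diagonal. Then
\begin{equation}\label{eq:R03}
 R_{0,3}=D_w\frac{B(z,z_1)B(z,z_2)}{\lambda},\qquad
 R_{1,1}=D_w\frac{\widetilde B}{2\lambda}-D_w^2\,\frac{\lambda\,\partial_\xi^2w}{24}.
\end{equation}
For $x=z^r$ and $w=z$ on $\mathbb P^1$ we get $R_{1,1}=-\frac{r^2-1}{24r}\frac{dz}{z^2}$, which is the Bouchard--Eynard correlator $\omega_{1,1}$.
\end{example}

\subsection{\texorpdfstring{Points where $w$ is a local coordinate}{Points where w is a local coordinate}}
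We return to the correlators of \eqref{eq:BE}.

\begin{proposition}\label{prop:finite}
Let $a$ be a point in the domain of $x$ at which $dw$ is finite and non-zero. If $x$ is ramified at $a$, assume that $a\in A$. Then $\Omega_{g,n+1}(z,z_{[n]})$ is holomorphic at $z=a$, for $z_1,\dots,z_n\notin A\cup\{a\}$.
\end{proposition}

We may and do assume that $w(a)=0$. The equations \eqref{eq:LE} concern elementary symmetric functions of the sheets, whereas $\cV_n$ is related to power sums. We pass from the former to the latter through a $\cW$-algebra.

Let $V=\C[J_b^{(m)}:b\in[r],\,m\ge0]$ be the Heisenberg vertex algebra with $J_b(t')J_c(t)\sim\delta_{b,c}(t'-t)^{-2}$. Here $J_b^{(m)}=\partial^mJ_b$ has weight $m+1$. Let $e_1,\dots,e_r\in V$ be the elementary symmetric polynomials in $J_1,\dots,J_r$, and define $P_k\in V$, of weight $k$, by
\[
 \sum_{b=1}^r\exp\Bigl(\sum_{m\ge0}\frac{h^{m+1}}{(m+1)!}J_b^{(m)}\Bigr)=r+\sum_{k\ge1}h^kP_k .
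\]

\begin{theorem}[{\cite{FKRW95}; see also \cite[Section~3]{BBCCN24}}]\label{thm:FKRW}
The span $\cW$ of $1$ and of the iterated normally ordered products of derivatives of $e_1,\dots,e_r$ is a vertex subalgebra of $V$. It contains $P_k$ for all $k\geq1$.
\end{theorem}

This is the identification of $\cW(\mathfrak{gl}_r)$ at central charge $r$ with the simple quotient of $\cW_{1+\infty}$. The $e_i$ are the Miura generators, and the $P_k$ are the bosonized $\mathfrak{gl}_r$-invariant bilinears in $r$ pairs of free fermions.

We evaluate $\cW$ on the correlators as follows. For distinct points $z_i\notin A\cup\{a\}$, write $X=J(z_1)\cdots J(z_n)$ and
\[
 \langle X\rangle=\sum_{\mathbf I\vdash[n]}\prod_{I\in\mathbf I}\omega_{|I|}(z_I).
\]
If $\omega_{0,1}$ is not defined at some $z_i$, its value there is treated as an indeterminate. For small $t\neq0$, let $z^1(t),\dots,z^r(t)$ be the points near $a$ above $t$. Given $v\in\cW$, define $\langle v(t)X\rangle$ by substituting $\partial_t^m\bigl(J(z^b(t))/dt\bigr)$ for $J_b^{(m)}$ and expanding in the same way. Whenever $B$ joins two factors of $v$ on the same sheet, we replace it by $B-dt_1dt_2/(t_1-t_2)^2$. This is the subtraction made in \eqref{eq:T}, since $t$ is a M\"obius function of $x$.

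Define $\langle v(t')v'(t)X\rangle$ similarly, with no subtraction between $v$ and $v'$. Elements of $\cW$ are symmetric in the sheets. Therefore these expressions are single-valued and meromorphic near the origin, with poles only at $t=0$, $t'=0$ and $t=t'$. Near $t'=t\ne0$, the only singular term among the correlators is the term $\delta_{b,c}\,dt'dt/(t'-t)^2$ of $B(z^b(t'),z^c(t))$. Wick's theorem then gives the Laurent expansion
\begin{equation}\label{eq:OPE}
 \langle v(t')v'(t)X\rangle=\sum_{m\in\mathbb Z}(t'-t)^{-m-1}\bigl\langle (v_{(m)}v')(t)X\bigr\rangle ,
\end{equation}
where $v_{(m)}v'$ are the products of the vertex algebra $V$.

\begin{lemma}\label{lem:W}
If $v\in\cW$ has weight $\Delta\ge1$, then $\langle v(t)X\rangle=\bigO(t^{-\theta(\Delta-1)})$ as $t\to0$, for every $X$.
\end{lemma}

\begin{proof}
The bound says that certain Laurent coefficients in $t$ vanish. If it holds for $v$ and all $X$, it also holds with an extra insertion $v'(t')$ at a fixed small $t'\ne0$. Indeed, such an insertion is a finite combination of iterated residues of products of $J$'s at the points above $t'$.

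We use induction on the weight. For $v=e_i$ the bound is \eqref{eq:LE}, multiplied by correlators that do not depend on $t$ and summed. The bound is also preserved by derivatives. By Theorem~\ref{thm:FKRW}, it remains to treat $v_{(-1)}v'$, where $v,v'\in\cW$ have weights $\Delta,\Delta'\ge1$.

Put $\ell=\theta(\Delta-1)$. By induction, $t'^{\ell}\langle v(t')v'(t)X\rangle$ has no pole at $t'=0$. Choose $\rho$ small, so that no point of $X$ lies in the disc $|t'|\le\rho$ around $a$. For $0<|t|<\rho$, the residue theorem and \eqref{eq:OPE} give
\[
 \sum_{m=0}^{\ell}\binom \ell m t^{\ell-m}\bigl\langle(v_{(m-1)}v')(t)X\bigr\rangle
 =\frac1{2\pi\iu}\oint_{|t'|=\rho}\frac{t'^{\ell}\,dt'}{t'-t}\,\langle v(t')v'(t)X\rangle .
\]
By induction the right-hand side is $\bigO(t^{-\theta(\Delta'-1)})$. If $\theta=0$, then $\ell=0$ and we are done. Let $\theta=1$. For $1\le m\le\Delta-1$, the element $v_{(m-1)}v'\in\cW$ has weight $\Delta+\Delta'-m$, which is positive and less than $\Delta+\Delta'$. The corresponding term on the left is thus $\bigO(t^{-\Delta'})$. So is the term $m=0$, and this gives $\langle(v_{(-1)}v')(t)X\rangle=\bigO(t^{1-\Delta-\Delta'})$.
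\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Let $t^\pm=t(z^\pm)$. The series $e^{uw+T_\emptyset}\sum_{\mathbf I}\prod_IT_I$ is the part of $\bigl\langle\exp\bigl(\int_{z^-}^{z^+}J\bigr)X\bigr\rangle$ in which every correlator is attached to the exponential. Summing over the sheets, we obtain
\begin{multline*}
 \sum_{I\subseteq[n]}\Bigl\langle\prod_{i\notin I}J(z_i)\Bigr\rangle\sum_{b=1}^re^{uw(z^b)}\,\cV_{|I|}(u;z^b,z_I)\\
 =\frac{\lambda}{u\hbar\,\cS(u\hbar)}\Bigl(\sum_{k\ge1}(t^+-t^-)^k\langle P_k(t^-)X\rangle+\sum_{b=1}^r\bigl(1-e^{uw(z^b)}\bigr)\langle X\rangle\Bigr).
\end{multline*}
We claim that the right-hand side is holomorphic at $t=0$. If $\theta=0$, then $\lambda$ and the coefficients of $t^\pm$ are holomorphic in $t$, and Lemma~\ref{lem:W} applies. If $\theta=1$, then $\lambda=\pm dt/t$ and $\{t^+,t^-\}=\{te^{u\hbar/2},te^{-u\hbar/2}\}$. The first sum is then $\bigO(t)$ by Lemma~\ref{lem:W}, and the second is $\bigO(t)$ because $w(a)=0$.

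By induction on $n$, the sum of $e^{uw}\cV_n$ over the sheets is holomorphic at $t=0$. In particular $\Res_{z=a}e^{uw}\cV_{g,n}(u)=0$. Integration by parts gives
\[
 \Res_{z=a}e^{uw}\,\Omega_{g,n+1}=\Res_{z=a}e^{uw}\,\cV_{g,n}(u)=0 .
\]
Thus $\Res_{z=a}w^j\,\Omega_{g,n+1}=0$ for all $j\ge0$. Since $w$ is a local coordinate centred at $a$, the form $\Omega_{g,n+1}$ has no pole there. The case of coinciding $z_i$ follows by continuity.
\end{proof}

\subsection{\texorpdfstring{Poles of $w$}{Poles of w}}\label{ssec:poles}
Let $a$ be a pole of $w$ of order $q\geq1$. Here we only assume that $\lambda$ is meromorphic at $a$, so that $x$ may have an exponential singularity.

The \emph{degree} of a function at $a$ is minus its order of vanishing. If $\zeta$ is a local coordinate, the degree of $f\,d\zeta$ is $\deg f-1$. Thus a one-form is holomorphic exactly when its degree is negative, and an exact form of degree at most $0$ is holomorphic. We write $\eta\equiv\eta'$ if $\eta-\eta'$ is holomorphic at $a$. Put
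\[
 p=\deg\lambda,\qquad\kappa=p+q,\qquad \mu=\sum_{g\ge1}\hbar^{2g}\,\frac{\omega_{g,1}}{\lambda},
\]
and define $\varepsilon$ by \eqref{eq:eps}.

\begin{lemma}\label{lem:pole}
Assume that $\kappa\ge0$, and fix $(g,n)$ with $2g-1+n>0$. Assume that the lower stable correlators $\omega_{g',n'}$ are holomorphic at $a$ in each variable for $n'\ge2$, and meromorphic of degree at most $\kappa$ for $n'=1$. Then $R_{g,n+1}\equiv0$ if $n\ge1$, while for $n=0$
\begin{equation}\label{eq:Rg1}
 R_{g,1}\equiv-[\hbar^{2g}]\Bigl(\varepsilon\,dw+\sum_{k\ge2}\frac{(-D_w)^{k-1}(\mu^k\lambda)}{k!}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
For two local coordinates $f$ and $\xi$, with $f'=df/d\xi$, direct integration gives
\begin{equation}\label{eq:cocycle}
 \frac12\int_{z^-}^{z^+}\!\!\int_{z^-}^{z^+}\Bigl(\frac{df_1df_2}{(f_1-f_2)^2}-\frac{d\xi_1d\xi_2}{(\xi_1-\xi_2)^2}\Bigr)
 =\log\frac{u\hbar\sqrt{f'(z^+)f'(z^-)}}{f(z^+)-f(z^-)} .
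\end{equation}
For $f=x$ this equals $-\log\cS(u\hbar)$. Let $T'$ be defined like $T_\emptyset$, with $\xi$ in place of $x$ in the subtracted bidifferential. Then $e^{T_\emptyset}=\cS(u\hbar)e^{T'}$, and
\begin{equation}\label{eq:V2}
 \hbar\,\cV_n=\frac\lambda u\,e^{T'}\sum_{\mathbf I\vdash[n]}\prod_{I\in\mathbf I}T_I-\delta_{n,0}\frac{\lambda}{u\,\cS(u\hbar)} .
\end{equation}

The operators $\partial_\xi$ and $D_w$ lower the degree by at least $p$ and $q$ respectively. We give $u$ the degree $-q$, so that replacing $u^k$ by $(-D_w)^k$ respects upper bounds on the degree. Then $\lambda/u$ has degree $\kappa$, and $u\partial_\xi$ lowers the degree by at least $\kappa$. Only lower correlators enter $R_{g,n+1}$, so the following estimates apply to all the terms we need.
\begin{itemize}
\item Each integration of a holomorphic differential from $z^-$ to $z^+$ contributes degree at most $-\kappa-1$. Hence $\deg T_I\le-\kappa-1$ for $I\ne\emptyset$.
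\item The terms of $T'$ with $k=1$ add up to $u\mu+u\bigl(\cS(u\hbar\partial_\xi)-1\bigr)(w+\mu)$. Since $\deg\mu\le q$, the first summand has degree at most $0$ and the second at most $-2\kappa$.
\item The stable terms of $T'$ with $k\ge2$ have degree at most $-2\kappa$. So does the contribution of the holomorphic bidifferential $B-d\zeta_1d\zeta_2/(\zeta_1-\zeta_2)^2$.
\item What remains of $T'$ is \eqref{eq:cocycle} with $f=\zeta$. This is an even series in $u\hbar$ without constant term. Its coefficient of $(u\hbar)^m$ is a polynomial of weighted degree $m$ in the ratios $\partial_\xi^{j+1}\zeta/\partial_\xi\zeta$, where the $j$-th ratio has weight $j$ and degree at most $-jp$. So this part also has degree at most $-2\kappa$.
\end{itemize}
Thus $T'=u\mu+T''$, where $T''$ is divisible by $u^2$ and has degree at most $-2\kappa$. In particular $e^{T'}$ has degree at most $0$.

For $n\ge1$, each term of \eqref{eq:V2} contains some $T_I$ with $I\neq\emptyset$, and so has degree at most $-1$. For $n=0$ we have
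\[
 \hbar\,\cV_0=\lambda\,\frac{e^{u\mu}-1}{u}-\lambda\sum_{h\ge1}\beta_h\hbar^{2h}u^{2h-1}+\frac\lambda u\,e^{u\mu}\bigl(e^{T''}-1\bigr).
\]
The last term is divisible by $u$ and has degree at most $-\kappa\le0$. Its contribution to $R_{g,1}$ is exact of degree at most $0$, hence holomorphic. The first two terms give \eqref{eq:Rg1}, because $(-D_w)^{2h-1}\lambda=-(\partial_w^{2h}\xi)\,dw$.
\end{proof}

\subsection{The loop equations}
We combine the two local statements.

\begin{definition}\label{def:adapted}
Let $U\subset\Sigma$ be an open set in which $dw$ has no zero. The pair $(x,A)$ is \emph{adapted} to $U$ if $x$ is meromorphic on $U$, the form $w\lambda$ has a pole at each pole of $w$ in $U$, and $A\cap U$ consists of all the ramification points in $U$ that are not poles of $w$.
\end{definition}

\begin{theorem}[Loop equations]\label{thm:loop}
If $(x,A)$ is adapted to $U$, then $\Omega_{g,n+1}(z,z_{[n]})$ is holomorphic in $z\in U$, for $z_1,\dots,z_n\notin U\cup A$.
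\end{theorem}

\begin{proof}
By Proposition~\ref{prop:finite}, we only need to consider a pole $a$ of $w$. There $\kappa\ge0$ because $w\lambda$ has a pole, and $p\le0$ because $x$ is meromorphic. Since $a\notin A$, all stable correlators are holomorphic at $a$, and Lemma~\ref{lem:pole} applies. In \eqref{eq:Rg1}, the form $\varepsilon\,dw$ has degree at most $p-q<0$. The other terms have negative degree because $\deg(\mu\lambda)\le-1$ and $\deg\mu\le q$. Hence both $\omega_{g,n+1}$ and $R_{g,n+1}$ are holomorphic at $a$.
\end{proof}

\section{Exponential singularities}\label{sec:exp}

In this section we pass to the limit in Theorem~\ref{thm:loop} and solve the resulting equations at an exponential singularity. This proves Theorem~\ref{thm:A}.

\subsection{The transalgebraic correlators}
Consider the curve \eqref{eq:trans}, with $M_1$ non-constant. The form $\lambda=dM_0/M_0+dM_1$ is meromorphic on $\Sigma$. Let $E$ be the set of poles of $M_1$, and let $F\supseteq E$ be the set of zeros and poles of $\lambda$. The ramification points of $x$ in $\Sigma\setminus E$ are called \emph{finite}. The curve is \emph{admissible} if $w$ has a pole at each point of $E$, and each finite ramification point either is admissible or has $s\le-1$ coprime to $r$. Points with $s\leq-1$ are left out of the recursion, as in~\cite[Section~2.1]{BKW24}.

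A superscript $N$ refers to the function $x_N$ of \eqref{eq:xN}, and $\lambda_N=dx_N/x_N$. The transalgebraic correlators are the limits $\omega_{g,n}=\lim_N\omega^N_{g,n}$, whose existence is proved in~\cite[Section~4]{BKW24}. For tame curves we prove existence independently in Theorem~\ref{thm:rec}.

\begin{lemma}\label{lem:uniform}
If a stable $\omega_{g,n}^N$ converges pointwise at generic points, then it converges locally uniformly on $(\Sigma\setminus F)^n$.
\end{lemma}

\begin{proof}
The poles of $\lambda_N$ are simple and their number is bounded. Hence so is the number of its zeros, counted with multiplicity. Since $\lambda_N\to\lambda$ locally uniformly outside $F$, these zeros and poles accumulate only in $F$.

The integers $s$ of the points used in the recursion are bounded. Indeed $s\le r+1$, and large $r$ occurs only at zeros and poles of $x_N$, where $s$ is then at most the degree of the map $w$. By the pole bound of~\cite[Section~2.2]{BKW24}, the poles of $\omega^N_{g,n}$ have order at most $(s-1)(2g-2+n)+2g$. Thus $\omega_{g,n}^N\in H^0(\Sigma,K_\Sigma(D_N))^{\otimes n}$ for effective divisors $D_N$ of a fixed degree $d>0$ that accumulate only in $F$.

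Every subsequence has a further subsequence along which $D_N$ converges. The spaces $H^0(\Sigma,K_\Sigma(D))$ form a vector bundle over $\mathrm{Sym}^d\Sigma$. In a local frame, the coefficients of $\omega^N_{g,n}$ depend continuously on $D_N$ and on the values of $\omega^N_{g,n}$ at finitely many generic points. Therefore they converge, and the lemma follows.
\end{proof}

\subsection{Lagrange inversion}
The next lemma identifies the solution of \eqref{eq:Rg1}.

\begin{lemma}\label{lem:Lagrange}
Let $\widehat w=w+\mu_0$ be the solution of \eqref{eq:what}. Then
\begin{equation}\label{eq:Lagrange}
 \mu_0\lambda=\sum_{g\ge1}\hbar^{2g}\varphi_g
 \qquad\text{and}\qquad
 \mu_0\lambda=-\varepsilon\,dw-\sum_{k\ge2}\frac{(-D_w)^{k-1}(\mu_0^k\lambda)}{k!}.
\end{equation}
\end{lemma}

\begin{proof}
We work near a point where both $w$ and $\xi$ are local coordinates. Lagrange's formula says that if $h=\bigO(\hbar)$ and $Y=Y_0-h(Y)$, then
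\[
 f(Y)=f(Y_0)+\sum_{k\ge1}\frac{(-1)^k}{k!}\bigl(h^kf'\bigr)^{(k-1)}(Y_0).
\]
First take $Y=\xi(\widehat w)$ and $Y_0=\xi(w)$, with $h=\varepsilon$ and $f=w$ viewed as functions of $\xi$. This gives the first identity. Next take $Y=w$ and $Y_0=\widehat w$, with $h=\mu_0$ and $f=\xi$ viewed as functions of $w$. Then $f(Y)-f(Y_0)=\varepsilon(Y_0)$ by \eqref{eq:what}, which gives the second.
\end{proof}

\subsection{The principal parts}
Fix $a\in E$. In the notation of Section~\ref{ssec:poles}, $p\geq1$ and $q\geq1$ are the orders of the poles of $M_1$ and $w$ at $a$. The coefficient of $\hbar^{2h}$ in $\varepsilon$ has degree at most $p-2hq$. So \eqref{eq:phi} gives
\begin{equation}\label{eq:degphi}
 \deg\varphi_g\le p+q-2gq .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Fix $z_1,\dots,z_n\notin F$. Let $U$ be a disc around $a$ whose closure contains none of the $z_i$, no other point of $F$, and no zero or other pole of $dw$.

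For large $N$, the function $x_N$ has a pole of order greater than $q$ at $a$. So $s=-q$ there, and $a$ is left out of the recursion. All other ramification points of $x_N$ in $U$ have type $(r,1)$ or $(r,r+1)$ and are used. By Theorem~\ref{thm:loop}, $\Omega^N_{g,n+1}$ is holomorphic in $U$. By Lemma~\ref{lem:uniform}, it converges locally uniformly on $U\setminus\{a\}$ to the differential $\Omega_{g,n+1}$ built from $\lambda$ and the limiting correlators. By the maximum principle, $\Omega_{g,n+1}$ extends holomorphically over $a$. In view of \eqref{eq:tri},
\begin{equation}\label{eq:key}
 \omega_{g,n+1}\equiv R_{g,n+1}.
\end{equation}

We now argue by induction on $2g-1+n$. By the induction hypothesis and \eqref{eq:degphi}, Lemma~\ref{lem:pole} applies. For $n\ge1$ it shows that $\omega_{g,n+1}$ is holomorphic at $a$ in its first variable. By symmetry the same holds in every variable. It is then jointly holomorphic when several variables approach $a$, since its Laurent series has no negative power of any of them.

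Let $n=0$. By \eqref{eq:key}, \eqref{eq:Rg1} and \eqref{eq:Lagrange},
\[
 \omega_{g,1}-\varphi_g\equiv-[\hbar^{2g}]\sum_{k\ge2}\frac{(-D_w)^{k-1}}{k!}\Bigl((\mu-\mu_0)\lambda\sum_{j=0}^{k-1}\mu^j\mu_0^{k-1-j}\Bigr).
\]
Only coefficients of $\mu$ and $\mu_0$ of order less than $\hbar^{2g}$ occur on the right. They have degree at most $q$, and the corresponding coefficients of $(\mu-\mu_0)\lambda$ have negative degree by induction. As $D_w^{k-1}$ lowers the degree by at least $(k-1)q$, the right-hand side is holomorphic. Hence $\omega_{g,1}\equiv\varphi_g$. The formulation in terms of $\widehat w$ follows from Lemma~\ref{lem:Lagrange}.
\end{proof}

\begin{remark}\label{rem:M0}
The forms $\varphi_g$ are exact. So \eqref{eq:degphi} shows that $\omega_{g,1}$ is holomorphic at $a$ once $(2g-1)q\ge p$, which recovers the finiteness result of~\cite{BKW24}. Replacing $\xi$ by $M_1$ multiplies $\lambda$ by $1+\bigO(\zeta^p)$, and changes $\varphi_g$ by a form of degree at most $q-2gq<0$. The principal parts therefore depend only on the germs of $M_1$ and $w$ at $a$. They are independent of $M_0$, of $B$ and of the rest of the curve.
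\end{remark}

\begin{example}\label{ex:low}
With primes denoting derivatives in $w$,
\[
 \varphi_1=\frac{\xi''}{24}\,dw,\qquad
 \varphi_2=-\frac{7\,\xi''''}{5760}\,dw+\frac1{1152}\,d\Bigl(\frac{(\xi'')^2}{\xi'}\Bigr).
\]
If $p>3q$, the function $(\xi'')^2/\xi'$ has a pole of order exactly $p-3q$. So the term of \eqref{eq:phi} that is linear in $\log x$ does not give the principal part of $\omega_{2,1}$ at any singularity with $p>3q$.
\end{example}

\begin{example}
For the Atlantes curve $x=ze^{-z^r}$, $w=z$, Remark~\ref{rem:M0} lets us replace $\xi$ by $-z^r$. Equation \eqref{eq:what} becomes
\[
 \hbar^rB_r\Bigl(\frac{\widehat w}\hbar+\frac12\Bigr)=z^r,
\]
where $B_r$ is the Bernoulli polynomial. At infinity we get
\[
 \omega_{1,1}\equiv-\frac{r(r-1)}{24}\,z^{r-2}dz,\qquad
 \omega_{2,1}\equiv\frac{r(r-1)(r-3)(2r-9)}{5760}\,z^{r-4}dz .
\]
For $r=4$ the second form is $-dz/480$, whereas the linear term alone gives $7\,dz/240$.
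\end{example}

\section{Limits of unbounded degree}\label{sec:limits}

In this section we turn Theorem~\ref{thm:loop} into a recursion by contour integrals, and deduce Theorem~\ref{thm:B}.

Let $U$ be a finite union of smoothly bounded discs with disjoint closures, such that $dw$ has no zero in $\overline U$ and no pole on $\partial U$. Let $A'\subset\Sigma\setminus\overline U$ be a finite set, possibly empty. Let $x$ be a meromorphic function near $A'$ for which all points of $A'$ are admissible. We write $\int^zB(z_0,\cdot)$ for a primitive on each disc of $U$.

\begin{theorem}[Limits]\label{thm:limit}
Let $x_N$ be meromorphic near $\overline U\cup A'$, and let $(x_N,A_N)$ be adapted to $U$, with $A_N\setminus U=A'$. Assume that:
\begin{enumerate}
\item $\lambda_N=dx_N/x_N$ converges uniformly on a fixed neighbourhood of $\partial U$ to a nowhere vanishing holomorphic form $\lambda$;
\item $x_N/x\to1$ uniformly on a fixed neighbourhood of $A'$, and each point of $A'$ has the same type for $x_N$ as for $x$.
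\end{enumerate}
Then the stable correlators $\omega^N_{g,n}$ converge locally uniformly on a neighbourhood of $(\Sigma\setminus(U\cup A'))^n$. Their limits are symmetric and are determined by
\begin{equation}\label{eq:contour}
 \omega_{g,n+1}(z_0,z_{[n]})=\frac1{2\pi\iu}\oint_{z\in\partial U}\Bigl(\int^zB(z_0,\cdot)\Bigr)R_{g,n+1}(z,z_{[n]})+\sum_{a\in A'}\BE^a_{g,n+1}(z_0,z_{[n]})
\end{equation}
for $z_0,\dots,z_n\notin\overline U\cup A'$. Here $R_{g,n+1}$ is built from $\lambda$, and $\BE^a_{g,n+1}$ from $x$.
\end{theorem}

\begin{proof}
We first prove \eqref{eq:contour} for each large $N$. If $\eta=\partial_\zeta^m(B(\cdot,\zeta)/d\zeta)|_{\zeta=0}$ is one of the forms attached to a point $a$, then $\eta$ has no residue and
\[
 \Res_{z=a}\Bigl(\int^zB(z_0,\cdot)\Bigr)\eta(z)=\eta(z_0).
\]
In the variable $z_0$, the summand \eqref{eq:BE} is a combination of such forms. So the sum of these summands over $a\in A_N\cap U$ equals
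\[
 \frac1{2\pi\iu}\oint_{\partial U}\Bigl(\int^zB(z_0,\cdot)\Bigr)\omega^N_{g,n+1}(z,z_{[n]}).
\]
By Theorem~\ref{thm:loop} and \eqref{eq:tri}, we may replace $\omega^N_{g,n+1}$ by $R^N_{g,n+1}$ in this integral.

Choose slightly smaller closed discs $K\subset U$, so that $dw$ has no pole on the closure of $\overline U\setminus K$ and the convergence in (1) holds there. For large $N$, the form $\lambda_N$ has no zero or pole in this collar, so the contour may be moved anywhere within it. We prove by induction on $2g-1+n$ that $\omega^N_{g,n+1}$ converges locally uniformly on $(\Sigma\setminus(K\cup A'))^{n+1}$.

Given a compact set of arguments, move the contour so close to $K$ that all the arguments lie outside it. On the contour, $R^N_{g,n+1}$ is a fixed polynomial in $1/\lambda_N$, $1/dw$ and derivatives of $\lambda_N$, $w$ and lower correlators. All of these converge uniformly, so the first term of \eqref{eq:contour} converges.

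Now let $a\in A'$. By (2), the local coordinates $\zeta$ and the deck transformations $\sigma_N$ of $x_N$ at $a$ converge to those of $x$. Since $r$ and $s$ are coprime, $\sigma_N^*\omega^N_{0,1}-\omega^N_{0,1}$ vanishes at $a$ to order exactly $s-1$ for every $\sigma_N\neq\mathrm{id}$, and so does its limit. By Hurwitz's theorem, for large $N$ it has no other zero in a fixed small disc around $a$. The residue \eqref{eq:BE} is thus an integral over a fixed circle, on which the integrand converges uniformly. This completes the induction. Both \eqref{eq:contour} and symmetry pass to the limit.
\end{proof}

Theorem~\ref{thm:B} is the case $A'=\emptyset$, since $w\lambda_N$ has a pole wherever $w$ has a pole and $x_N$ has a zero or a pole. Note that $\lambda$ need not extend to the inside of $U$.

\begin{remark}\label{rem:sharp}
The theorem fails if $dw$ is allowed to vanish in $U$. Let $U$ be a small disc with coordinate $\zeta$ around a simple zero $c$ of $dw$, and take
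\[
 x_N=e^{\zeta}\,\frac{1-N\zeta}{1-(N-1+\frac1N)\zeta}.
\]
Then $\lambda_N\to d\zeta$ near $\partial U$, while $\lambda_N/d\zeta=1/N$ at $c$. All ramification points in $U$ differ from $c$ and are therefore admissible. By Proposition~\ref{prop:finite} and \eqref{eq:R03},
\[
 \omega^N_{0,3}=\Bigl(\Res_{z=c}-\frac1{2\pi\iu}\oint_{\partial U}\Bigr)\frac{B(z,z_0)B(z,z_1)B(z,z_2)}{\lambda_N\,dw}.
\]
The integral converges, but the residue is $N$ times a non-zero differential.
\end{remark}

\section{The recursion without limits and integrability}\label{sec:rec}

We return to the curve \eqref{eq:trans} and combine Theorems~\ref{thm:A} and~\ref{thm:limit}. We no longer require $w$ to have poles at the exponential singularities.

\subsection{A residue formula}
\begin{definition}\label{def:tame}
A transalgebraic curve is \emph{tame} if:
\begin{itemize}
\item $dw$ has no zero in $E$;
\item $dw$ is finite and non-zero at each zero of $\lambda$;
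\item each multiple zero or pole of $x$ in $\Sigma\setminus E$ either has $s\le-1$, or is admissible and is not a pole of $w$.
\end{itemize}
We write $A^\circ$ for the set of its admissible finite ramification points.
\end{definition}

\begin{theorem}[Transalgebraic recursion]\label{thm:rec}
For a tame curve, the limits $\omega_{g,n}=\lim_N\omega^N_{g,n}$ exist and are meromorphic. They satisfy
\begin{equation}\label{eq:rec}
 \omega_{g,n+1}(z_0,z_{[n]})=\sum_{a\in A^\circ}\BE^a_{g,n+1}(z_0,z_{[n]})+\sum_{a\in E}\Res_{z=a}\Bigl(\int_a^zB(z_0,\cdot)\Bigr)R_{g,n+1}(z,z_{[n]}).
\end{equation}
At each $a\in E$ that is a pole of $w$, one may replace $R_{g,n+1}$ by $\delta_{n,0}\varphi_g$.
\end{theorem}

\begin{proof}
Let $U$ consist of small discs around the points of $E$ and the zeros of $\lambda$. Let $A'\subseteq A^\circ$ be the set of admissible multiple zeros and poles of $x$. We have $x_N/x\to1$ locally uniformly outside $E$. So for large $N$, the ramification points of $x_N$ outside $U$ are exactly the multiple zeros and poles of $x$, with the same orders $r$.

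At these points the coefficients $\tau_k$ for $x_N$ converge to those for $x$. Hence a point with $s\le-1$ keeps this property. A point $a\in A'$ keeps its type, because $\tau_s$ stays non-zero and the order of vanishing of $w-w(a)$ does not depend on $N$. Finally, $x_N$ has a pole at each point of $E$. Theorem~\ref{thm:limit} therefore applies, and the limits exist.

Now replace $x_N$ by $x$ everywhere except on the discs around $E$. By Theorem~\ref{thm:limit}, this does not change the limits. To the new sequence we may also apply Theorem~\ref{thm:limit} with $A'=A^\circ$ and with only the discs around $E$. This gives \eqref{eq:rec} with contour integrals in place of the residues at $E$. By induction, the stable correlators are finite sums of products of meromorphic one-forms with poles in $A^\circ\cup E$. Indeed, if the lower ones are, then $R_{g,n+1}$ is meromorphic on each disc with no pole except at the centre. The integrals are then residues, and the result again has this form.

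The last assertion follows from \eqref{eq:key} and the rest of the proof of Theorem~\ref{thm:A}, which is local at $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $\cI=\sum_{h\ge1}\hbar^{2h-1}\cI_h$ and $\widetilde\omega_n=\sum_{k\geq0}\frac1{k!}\cI^{\otimes k}\omega^\circ_{n+k}$. The coefficients of $\widetilde\omega_n$ are the right-hand sides of \eqref{eq:closed}. In particular $\widetilde\omega_{0,1}=\omega_{0,1}$ and $\widetilde\omega_{0,2}=B$.

Apply $\cI^{\otimes k}/k!$ to the last $k$ variables in the recursion for $\omega^\circ_{g,1+n+k}$, and sum over all stable $(g,1+n+k)$. The operator $\cI$ commutes with the residues at $A^\circ$, since $E$ and $A^\circ$ are disjoint. In the numerator of \eqref{eq:BE}, the $k$ extra variables are distributed among the factors in all possible ways. So the effect on the right-hand side is to replace $\omega^\circ$ by $\widetilde\omega$.

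On the left-hand side we obtain every stable term of $\widetilde\omega_{n+1}$ except one, namely $\cI B(z_0,\cdot)$ for $n=0$. This missing term is the contribution of $E$ to \eqref{eq:rec}, with $R_{g,n+1}$ replaced by $\delta_{n,0}\varphi_g$. Thus $\widetilde\omega$ and $\omega$ satisfy the same recursion with the same initial data, and they coincide.
\end{proof}

\subsection{KP integrability}
Let $\Sigma=\mathbb P^1$ with affine coordinate $z$, and put
\[
 \mathsf K(z_1,z_2)=\frac{\sqrt{dz_1dz_2}}{z_1-z_2}\exp\Biggl(\sum_{\substack{g\geq0,\ n\geq1\\2g-2+n>0}}\frac{\hbar^{2g-2+n}}{n!}\int_{z_2}^{z_1}\!\!\cdots\int_{z_2}^{z_1}\omega_{g,n}\Biggr).
\]
By~\cite{ABDKS25c}, the expansion of the correlators at a regular point defines a KP tau function if and only if
\begin{equation}\label{eq:det}
 \omega_n(z_{[n]})=(-1)^{n-1}\sum_{\sigma}\prod_{i=1}^n\mathsf K(z_i,z_{\sigma(i)})\qquad\text{for all }n\ge2,
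\end{equation}
where $\sigma$ runs over the $n$-cycles. These identities hold for the Eynard--Orantin recursion on $\mathbb P^1$, run at any finite set of simple ramification points at which $dy$ is finite and non-zero; see~\cite[Theorem~1.1]{ABDKS26} and~\cite[Theorem~6.4]{ABDKS25b}.

\begin{corollary}[Integrability]\label{cor:KP}
Consider a tame transalgebraic curve with $\Sigma=\mathbb P^1$, such that $dw$ has no zero in $A^\circ$. Its correlators satisfy \eqref{eq:det}, and hence are KP integrable.
\end{corollary}

\begin{proof}
Let $U$ consist of small discs around $E\cup A^\circ$, and choose $z$ so that $\infty\notin\overline U$. Split each multiple zero or pole of $x_N$ in $U$, other than the poles of $w$, into nearby simple ones. Then multiply by $e^{\eta_Nz}$. For generic $\eta_N$, the logarithmic derivative of the resulting function has only simple zeros in $U$. If these perturbations tend to zero fast enough, Theorem~\ref{thm:B} shows that the limits are unchanged. The perturbed correlators come from the Eynard--Orantin recursion, so they satisfy \eqref{eq:det}. Each coefficient of this identity involves finitely many correlators and passes to the limit.
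\end{proof}

\end{document}
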